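# One equation for the Lie inversion between two envelopes of a discrete R-congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rörig and Szewieczek showed that two envelopes of a discrete R-congruence are related by a facewise constant Lie inversion. We reduce this theorem to one linear equation in one unknown and prove it in a few lines from the definitions. The equation gives all such inversions. It also shows that the original statement has exactly one exception: a face on which one envelope is umbilic and the other is not. We then give short proofs of the other two theorems of their paper, on cyclidic nets and on channel surfaces.

## 1. Introduction

### Definitions

Let $V=\mathbb R^{4,2}$, and write $[a,b,\dots]$ for a linear span. A *sphere* is a null line in $V$, and a *contact element* is a totally null 2-plane. The space $V$ contains no totally null 3-space. The *Lie inversion* in a non-null vector $n$ is the reflection
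$$\sigma_n(z)=z-2\frac{\langle z,n\rangle}{\langle n,n\rangle}\,n .$$

Let $G$ be a connected quadrilateral cell complex in which every edge lies in a face. As in [RS], a *discrete R-congruence* assigns a sphere $[r_v]$ to each vertex $v$, so that on each face $F=(ijkl)$ the four vectors are pairwise non-orthogonal and span a 3-space $P_F$. Any three of them, $a,b,c$, have Gram determinant $2\langle a,b\rangle\langle b,c\rangle\langle c,a\rangle\ne0$. So any three form a basis of $P_F$, and $P_F$ is nondegenerate.

An *envelope* of $r$ is a family of contact elements $f_v\ni r_v$ such that $f_v\cap f_w\neq0$ for each edge $vw$. This intersection is the *curvature sphere* of the edge. An envelope is *umbilic* on a face if its four curvature spheres there coincide.

### Known results

Bobenko and Suris showed that an R-congruence has a two-parameter family of envelopes [BS, Theorem 3.37]. Rörig and Szewieczek reproved this using two commuting Lie inversions $\sigma^{(1)},\sigma^{(2)}$ attached to each face. Their main structural theorem about the family is the following [RS, Proposition 5.5 and Theorem 5.6].

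> Two envelopes of a discrete R-congruence are related by a facewise constant Lie inversion. On each face it fixes the four R-spheres, interchanges corresponding contact elements and curvature spheres, and commutes with $\sigma^{(1)}$ and $\sigma^{(2)}$.

Their proof is the only one I know. It has four steps:

1. Construct $\sigma^{(1)}$ and $\sigma^{(2)}$ (Proposition 3.2).
2. Show that they transport contact elements and swap opposite curvature spheres (Lemmas 3.6 and 3.8).
3. Deduce two linear relations among the eight curvature spheres of the two envelopes. Each gives a candidate for the inversion.
4. Show that the candidates are orthogonal to the R-spheres, and compute that they coincide.

The projective content of the last two steps is the concurrency property of fundamental line complexes [BSc, §4.1].

### What is new

**Theorem 1.** *Let $f\ne g$ be envelopes of a discrete R-congruence $r$, and let $F=(ijkl)$ be a face. Let $x$ and $y$ span the curvature spheres of $f$ and $g$ on the edge $ij$. The Lie inversions that interchange $f$ and $g$ on $F$ are exactly the $\sigma_{x-\lambda y}$ with*
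$$\langle x,r_l\rangle=\lambda\,\langle y,r_l\rangle,\qquad \lambda\neq0. \tag{$*$}$$
*Each of them fixes $P_F$ pointwise and interchanges the curvature spheres of $f$ and $g$ on all four edges.*

*There is exactly one such inversion if neither envelope is umbilic on $F$, a one-parameter family if both are, and none if just one is.*

The proof needs none of steps 1–4. It chooses the inversion on one edge, and uniqueness of envelopes takes care of the rest of the face.

Theorem 1 gives the statement of [RS] for two distinct envelopes in every case where that statement is true. The commutation is immediate, because $\sigma^{(1)}$ and $\sigma^{(2)}$ are inversions in vectors of $P_F$ (§3). The classification of the inversions and the umbilic exception are not in [RS].

The device of adjusting $\lambda$ so that $\sigma_{x-\lambda y}$ fixes a prescribed vector is known. It is used in [RS, Proposition 3.9] and [HS, §2] to fix the point sphere complex. Here it is used to fix a third R-sphere.

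Section 2 is the complete proof of Theorem 1. Sections 3 and 4 recover the existence of envelopes and the other two theorems of [RS]. They streamline the arguments given there and add a nondegeneracy condition needed for channel surfaces.

## 2. Proof of Theorem 1

We use two standard observations.

**(A)** *If $a,b$ are null and $\langle a,b\rangle\neq0$, then $\sigma_{a-b}$ interchanges $a$ and $b$.* Indeed, $n=a-b$ satisfies $\langle n,n\rangle=-2\langle a,b\rangle=2\langle a,n\rangle$, so $\sigma_n(a)=a-n=b$.

**(B)** *An envelope is determined by one of its contact elements.* The curvature sphere of an edge $vw$ lies in $f_v\cap r_w^\perp$. Since $\langle r_v,r_w\rangle\ne0$, this space is a line and $r_w\notin f_v$. Hence
$$f_w=[r_w]+(f_v\cap r_w^\perp). \tag{1}$$

**Construction.** By (B), the planes $f_i=[r_i,x]$ and $g_i=[r_i,y]$ are different. So $\langle x,y\rangle\ne0$, since otherwise $[r_i,x,y]$ would be a totally null 3-space.

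Let $\lambda$ solve $(*)$ and put $n=x-\lambda y$. By (A), $\sigma_n$ interchanges $x$ and $\lambda y$. The vector $n$ is orthogonal to $r_i$ and $r_j$ because $x$ and $y$ are, and to $r_l$ by $(*)$. So $\sigma_n$ fixes $P_F$ pointwise. Therefore $\sigma_n f$ is an envelope of $r$ on $F$, and its contact element at $i$ is $g_i$. By (B), $\sigma_nf=g$ on $F$. Taking intersections along edges, $\sigma_n$ also interchanges the curvature spheres.

**Solving $(*)$.** We claim:

**(C)** *$f$ is umbilic on $F$ if and only if $\langle x,r_l\rangle=0$.*

If $f$ is umbilic, then $x\in f_l$, so $x\perp r_l$. If $x\perp r_l$, then $x\perp P_F$, and (1) shows that $x$ lies in all four contact elements.

The same holds for $g$ and $y$. So $(*)$ has one solution if neither envelope is umbilic, holds for every $\lambda\neq0$ if both are, and has no solution otherwise.

**There are no other inversions.** Suppose that $\sigma_n$ interchanges $f$ and $g$ on $F$. Then $\sigma_nx=\lambda y$ for some $\lambda\ne0$, so $n$ is proportional to the nonzero vector $x-\lambda y$. Also $\sigma_n$ preserves $f_l\cap g_l=[r_l]$. A null eigenvector of $\sigma_n$ lies in $n^\perp$. Thus $n\perp r_l$, which is $(*)$. ∎

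### The exception occurs

Take the quadratic form $z_1^2+z_2^2+z_3^2+z_4^2-z_5^2-z_6^2$ and the four null vectors
$$(a,b,0,0,1,ab),\qquad (a,b)=(1,1),\,(-1,1),\,(-1,-1),\,(1,-1).$$
Cyclically consecutive vectors are orthogonal, so they span four contact elements $g_v$. Their midpoints
$$r_v=(\pm1,0,0,0,1,0),\quad(0,\pm1,0,0,1,0)$$
form a face of an R-congruence, and $g$ is a non-umbilic envelope of it. The null vector $u=(0,0,1,0,0,1)$ is orthogonal to every $r_v$, so $f_v=[r_v,u]$ is an umbilic envelope. No invertible linear map takes $f$ to $g$, since the $f_v$ have a common line and the $g_v$ do not.

### Remarks

1. If $P_F$ has signature $(1,2)$, then $P_F^\perp$ is definite. No envelope is umbilic on $F$, so the inversion always exists and is unique.
2. The case $f=g$ is trivial. The 2-plane $(P_F+f_i)^\perp$ lies in the nondegenerate 3-space $P_F^\perp$, so it contains a non-null vector $n$. By (B), $\sigma_n$ preserves $f$ on $F$.
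3. The proof of Theorem 1 works unchanged in $\mathbb R^{d+1,2}$, and it does not need $G$ to be simply connected.

## 3. The Ribaucour family

We record a variant of (B), which is [RS, Lemma 2.2(iii)].

**(D)** *Suppose $\sigma_n$ maps a sphere $p$ to a sphere $q\not\perp p$. Then it maps each contact element $c\supset p$ to $q+(c\cap q^\perp)$, which does not depend on $n$.*

Indeed, $\sigma_nc$ contains $q$ and shares with $c$ the nonzero space $c\cap n^\perp$, so the argument of (B) applies.

On a face, scale the R-spheres so that $r_i-r_j+r_k-r_l=0$. This is possible because any three are independent. Following [RS], put
$$n^{(1)}=r_i-r_j=r_l-r_k,\qquad n^{(2)}=r_i-r_l=r_j-r_k,$$
and let $\sigma^{(1)},\sigma^{(2)}$ be the inversions in these vectors. By (A), $\sigma^{(1)}$ interchanges $r_i\leftrightarrow r_j$ and $r_l\leftrightarrow r_k$, while $\sigma^{(2)}$ interchanges $r_i\leftrightarrow r_l$ and $r_j\leftrightarrow r_k$. By (D), they induce the edge maps $f_v\mapsto f_w$ of (1), in both directions. In particular they transport every envelope.

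**Existence of envelopes.** Since $\sigma^{(1)}n^{(2)}=r_j-r_k=n^{(2)}$, the two inversions commute. So the edge maps compose to the identity around each face. If $G$ is simply connected, every contact element through one R-sphere $[r_v]$ therefore extends to a unique envelope. These contact elements correspond to the null lines of $r_v^\perp/[r_v]\cong\mathbb R^{3,1}$, so they form a 2-sphere. The resulting family of envelopes is the *Ribaucour family*.

**Commutation and pairing.** The vector $n$ of Theorem 1 is orthogonal to $P_F$, which contains $n^{(1)}$ and $n^{(2)}$. Hence $\sigma_n$ commutes with $\sigma^{(1)}$ and $\sigma^{(2)}$. It also permutes the envelopes of $r$ on $F$. For simply connected $G$ and a chosen face $F$, this gives an involution of the whole Ribaucour family that interchanges $f$ and $g$ (compare [RS, Corollary 5.7]).

## 4. Cyclidic nets and channel surfaces

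A *face-cyclide* of an envelope on a face is an orthogonal splitting $V=D\oplus D^\perp$ into spaces of signature $(2,1)$, with one pair of opposite curvature spheres in each summand. An umbilic face has no face-cyclide.

Consider an edge with curvature sphere $s$. The *curvature line* of the face-cyclide along this edge is the set of contact elements $s+t$, where $t$ runs over the spheres in the summand not containing $s$. A *cyclidic net* is a choice of face-cyclides such that adjacent faces have the same curvature line along their common edge.

**Theorem 2** ([RS, Theorem 5.10]). *If envelopes $f\neq g$ are related by the facewise inversions $\sigma_F$, then these inversions map every cyclidic net of $f$ to a cyclidic net of $g$.*

*Proof.* The isometry $\sigma_F$ maps face-cyclides of $f$ on $F$ to face-cyclides of $g$. On any edge, the curvature spheres of $f$ and $g$ are non-orthogonal, as shown in §2. By (D), the inversions of the two adjacent faces therefore map the common curvature line to the same set of contact elements. ∎

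Now let $G$ be a rectangle in $\mathbb Z^2$, possibly infinite. Label faces so that $ij$ and $lk$ lie in rows. A *ribbon* is the strip of faces between two consecutive rows. A *channel envelope* is an envelope that has, on each ribbon, one face-cyclide common to all its faces. This is a discrete channel surface in the sense of [HRS], with the rows as circular direction. Let $S_m$ be the span of the R-spheres in row $m$.

**Theorem 3** (compare [RS, Theorem 6.4 and Corollary 6.5]). *An R-congruence has two distinct channel envelopes if and only if*

- (a) *$[n^{(2)}]$ is constant on each ribbon;*
- (b) *each $S_m$ lies in a space of signature $(2,1)$, that is, each row consists of curvature spheres of a Dupin cyclide;*
- (c) *$S_m\ne S_{m+1}$ for each ribbon.*

*In that case it has a one-parameter family of channel envelopes.*

*Proof.* Both directions use the following fact.

**(E)** *Let $s$ be a sphere orthogonal to a $(2,1)$-space $U$, and let $z\not\perp s$. Then $(s+U)\cap z^\perp$ is a $(2,1)$-space.* Indeed, projection along $s$ maps it isometrically onto $U$.

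*Necessity.* Let $f\ne g$ be channel envelopes, and consider the ribbon between rows $m$ and $m+1$. Let $D\oplus D^\perp$ be its face-cyclide for $f$, with the curvature spheres of the row edges in $D^\perp$. Each row edge at a vertex $v$ has curvature sphere $f_v\cap D^\perp$. So $f$ has constant curvature spheres $s,s'$ along the two rows, and $f_v\subset s+D$ in row $m$. Likewise $g$ has constant curvature spheres $t,t'$.

By §2, $t\not\perp s$. Since $S_m\subset(s+D)\cap t^\perp$, (E) gives (b) for row $m$. Row $m+1$ is symmetric.

No face is umbilic. By (C), the spheres $s,t$ are orthogonal to $S_m$ but not to $S_{m+1}$, whereas $s',t'$ are orthogonal to $S_{m+1}$. This gives (c), and shows that $s\ne s'$, $t\ne t'$ and $t\ne s'$.

On every face of the ribbon, $\sigma^{(2)}$ maps $s$ to $s'$ and $t$ to $t'$. Hence
$$n^{(2)}\in(s+s')\cap(t+t').$$
The plane $s+s'$ contains the non-null vector $n^{(2)}$, so its only spheres are $s$ and $s'$. It therefore does not contain $t$. So the two planes meet in a single line, independent of the face. This gives (a).

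*Sufficiency.* Let $\rho_m=\sigma_{n_m}$ be the constant inversion $\sigma^{(2)}$ that maps row $m$ to row $m+1$. By (c), $n_m\notin S_m$. Number the rows so that there is a row $0$. Choose a $(2,1)$-space $C_0\supset S_0$ and a sphere $s_0\subset C_0^\perp$, and transport them to all rows by
$$C_{m+1}=\rho_mC_m,\qquad s_{m+1}=\rho_ms_m .$$

We can arrange that $n_m\notin C_m$ for all $m$. If $\dim S_0=3$, this is automatic, since $C_m=S_m$. If $\dim S_0=2$, each $m$ excludes at most one of the uncountably many choices of $C_0$. Then $n_m^\perp$ contains at most two spheres of $C_m^\perp$. So all but countably many $s_0$ on the conic of spheres in $C_0^\perp$ satisfy $s_m\not\perp n_m$ for every $m$.

For such an $s_0$, put $f_v=[r_v]+s_m$ in row $m$. Neighbours in that row share $s_m$. The inversion $\rho_m$ maps $f_v$ to its neighbour in row $m+1$, so these two share $f_v\cap n_m^\perp$. Thus $f$ is an envelope.

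The curvature spheres across the ribbon lie in $D=(s_m+C_m)\cap n_m^\perp$, which is a $(2,1)$-space by (E). This space is orthogonal to $s_m$ and $n_m$, hence also to $s_{m+1}$. So $D\oplus D^\perp$ is a face-cyclide for the whole ribbon. Different choices of $s_0$ give different envelopes, since $s_0$ is the curvature sphere along row $0$. ∎

Condition (c) is not stated in [RS], but it cannot be dropped. In the coordinates of §2, take the two rows
$$(\cos a,\ \sin a,0,0,1,0)\quad\text{and}\quad(\cos a,\ -\sin a,0,0,1,0),\qquad a=1,2,3 .$$
They form an R-congruence satisfying (a), with $[n^{(2)}]=[(0,1,0,0,0,0)]$, and (b). They violate (c). A curvature sphere constant along one row is orthogonal to both rows, which makes every face umbilic. So this congruence has no channel envelope.
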